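\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

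\title{Reflexive subdiagonal algebras are hyperreflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subdiagonal algebra $\cA$ of a von Neumann algebra $\cM$ is a noncommutative analogue of $H^\infty\subseteq L^\infty$. We prove that, in every normal representation on a separable Hilbert space, the distance from an element of $\cM$ to $\Alg\Lat\cA$ is given by Arveson's distance formula. Since von Neumann algebras are now known to be hyperreflexive, it follows that every reflexive subdiagonal algebra is hyperreflexive, with a universal constant. For injective $\cM$, the constant is at most $9$. We also prove that the subdiagonal algebras of a factor are all reflexive if and only if the factor is of type I or has a separating vector.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\cM$ be a von Neumann algebra on a separable Hilbert space $\cH$, and let $\Phi$ be a faithful normal conditional expectation of $\cM$ onto a von Neumann subalgebra $\cD$. A weak-* closed algebra $\cA$ with $\cD\subseteq\cA\subseteq\cM$ is \emph{subdiagonal} if $\cA+\cA^*$ is weak-* dense in $\cM$, if
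\[
\Phi(ab)=\Phi(a)\Phi(b),\quad a,b\in\cA,
\]
and if $\cA$ is maximal with these properties. (Ji \cite{Ji26b} has recently shown that the last requirement is automatic, but we will not need this.) The \emph{diagonal} $\cD$ is then equal to $\cA\cap\cA^*$, and $\cA_0=\cA\cap\ker\Phi$ is an ideal of $\cA$. We say that $\cA$ is \emph{finite} if $\Phi$ preserves a faithful normal tracial state. Arveson introduced these algebras in \cite{Arv67} as a common setting for triangular matrices, weak-* Dirichlet algebras and the algebras of ordered groups, and they underlie the theory of noncommutative Hardy spaces.

We are interested in the extent to which $\cA$ is determined by the lattice $\Lat\cA$ of projections onto its invariant subspaces. For $T$ in $\B(\cH)$, put
\[
\beta(T,\cA)=\sup\{\|P^\perp TP\|\mid P\in\Lat\cA\}.
\]
The operators with $\beta(T,\cA)=0$ form the algebra $\Alg\Lat\cA$, which lies between $\cA$ and $\cM$ by the double commutant theorem. One always has
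\begin{equation}\label{eq:easy}
\beta(T,\cA)\leq\dist(T,\Alg\Lat\cA),\quad T\in\B(\cH).
\end{equation}
The algebra $\cA$ is \emph{reflexive} if $\cA=\Alg\Lat\cA$. It is \emph{hyperreflexive}, with distance constant at most $C$, if the stronger condition $\dist(T,\cA)\leq C\beta(T,\cA)$ holds for all $T$ in $\B(\cH)$.

The motivating examples have both properties. Arveson \cite{Arv75} proved that nest algebras have distance constant $1$, and Gilfeather and Larson \cite{GL82} obtained distance estimates for certain nest subalgebras of von Neumann algebras. The reflexivity of $H^\infty$ is due to Sarason \cite{Sar66}, and its hyperreflexivity to Davidson \cite{Dav87}. Ji, Ohwada and Saito \cite{JOS98} showed that every subdiagonal algebra of $\B(\cH)$ is a nest algebra. More generally, Jia and Ji \cite{JJ26} recently proved the reflexivity of every weakly closed subalgebra of $\B(\cH)$ with partial factorization, which answered a question of Bhat and Kumar \cite{BK24}. See also \cite{LM78} for the analytic algebras of flows, and \cite{Ji19} for the related analytic Toeplitz algebras.

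The extreme case $\cA=\cM$ is already difficult. Christensen \cite{Chr77} showed that an injective von Neumann algebra has distance constant at most $4$. The recent preprint \cite{OAI26}, which solves Kadison's similarity problem, shows that there is a universal constant $\kappa$ such that every von Neumann algebra has distance constant at most $\kappa$. By a result of Kraus and Larson \cite{KL86} and Davidson \cite{Dav87}, it follows that $\cA$ is hyperreflexive whenever $\cM$ has a separating vector.

That argument applies to every weak-* closed subspace of $\cM$, and rests on the fact that every normal functional is a vector functional. It is not available when the commutant of $\cM$ is small. To our knowledge, two questions have therefore remained open: is every reflexive subdiagonal algebra hyperreflexive, and is every subdiagonal algebra of a factor reflexive? The following two theorems answer them.

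\begin{thm}\label{thm:A}
Let $\cA$ be a subdiagonal algebra of $\cM\subseteq\B(\cH)$. Then
\[
\dist(T,\Alg\Lat\cA)=\beta(T,\cA),\quad T\in\cM.
\]
If $\cA$ is reflexive, then it is hyperreflexive with distance constant at most $2\kappa+1$. If in addition $\cM$ is injective, then the distance constant is at most $9$.
\end{thm}

\begin{thm}\label{thm:B}
The subdiagonal algebras of a factor $\cM\subseteq\B(\cH)$ are all reflexive if and only if $\cM$ is of type $\mathrm{I}$ or has a separating vector. If $\cM$ is the hyperfinite $\mathrm{II}_\infty$ factor and $\cM'$ is finite, then $\cM$ has a subdiagonal algebra $\cA$ with scalar diagonal such that $\Lat\cA=\Lat\cM$.
\end{thm}

The bound $2\kappa+1$ is the only statement that depends on \cite{OAI26}. The closest precedent for Theorem \ref{thm:B} is the work of Loebl and Muhly \cite{LM78}, who showed that the analytic algebra of a flow, which need not be subdiagonal, can be reductive without being self-adjoint. Our examples are built from lexicographic orders instead.

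There are four further sections. In Section \ref{sec:finite}, we prove an estimate for a single invariant subspace of a finite subdiagonal algebra. In Section \ref{sec:general}, we remove the finiteness assumption and prove Theorem \ref{thm:A}. Section \ref{sec:factors} contains the proof of Theorem \ref{thm:B}. In Section \ref{sec:groups}, we compute $\Alg\Lat\cA$ for the subdiagonal algebra of a group factor determined by a left order.

Throughout, all Hilbert spaces are separable, $[\cX]$ denotes the closed linear span of a set of vectors $\cX$, and $\omega_{x,y}$ denotes the functional $T\mapsto\langle Tx,y\rangle$ on $\cM$.

\section{\label{sec:finite}The invariant subspaces of finite subdiagonal algebras}

In this section, $\cA$ is a finite subdiagonal algebra of $\cM$, and $\tau$ is a faithful normal tracial state with $\tau\circ\Phi=\tau$. We use the basic properties of measurable operators and their traces, for which we refer to \cite{FK86}. For an invertible element $a$, let $\Delta(a)=\exp\tau(\log|a|)$. We will need the following results from \cite{Arv67}, \cite{Exe88} and \cite{Lab05}.

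\begin{thm}[Arveson, Exel, Labuschagne]\label{thm:classical}
Let $\cA$ be a finite subdiagonal algebra of $\cM$.
\begin{enumerate}
\item An element $T$ of $\cM$ belongs to $\cA$ if and only if $\tau(Ta)=0$ for all $a$ in $\cA_0$.
\item Every positive invertible element of $\cM$ has the form $a^*a$, with $a,a^{-1}\in\cA$.
\item If $a,a^{-1}\in\cA$, then $\Delta(\Phi(a))=\Delta(a)$.
\end{enumerate}
\end{thm}

The next lemma is a form of the usual truncation by outer functions (compare \cite{Sai79}).

\begin{lem}\label{lem:truncate}
Let $h$ be a positive operator affiliated with $\cM$ such that $\tau(\log(1+h))<\infty$. Then there is a sequence of contractions $a_j$ in $\cA$, converging strongly to $1$, such that each $a_jha_j^*$ is bounded.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. For $r\in\mathbb{N}$, write $(1+\varepsilon\min(h,r))^{-1}=c_r^*c_r$ with $c_r,c_r^{-1}\in\cA$. After multiplying $c_r$ on the left by a unitary in $\cD$, we can suppose that $\Phi(c_r)\geq0$. Then
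\[
\tau(c_r)\geq\Delta(\Phi(c_r))=\Delta(c_r)\geq\exp\bigl(-\tfrac12\tau(\log(1+\varepsilon h))\bigr).
\]
Let $c\in\cA$ be a weak-* cluster point of the contractions $c_r$, and let $q_s=1_{[0,s]}(h)$. For $r\geq s$ we have $\|c_rh^{1/2}q_s\|^2\leq1/\varepsilon$. Hence $\|ch^{1/2}q_s\|^2\leq1/\varepsilon$ for every $s$, and so $chc^*$ is bounded. Moreover,
\[
\|1-c\|_2^2\leq2-2\tau(c)\leq2-2\exp\bigl(-\tfrac12\tau(\log(1+\varepsilon h))\bigr).
\]
By dominated convergence, the right side tends to $0$ with $\varepsilon$. It remains to let $a_j$ be the element $c$ obtained for $\varepsilon=1/j$.
\end{proof}

Let $\cQ=\cM\mathbin{\bar\otimes}\B(\ell^2)$, equipped with its usual trace $\Tr$, and let $e=1\otimes e_{11}$. We identify $\cM$ with $e\cQ e$, and write $L^p$ for $L^p(\cQ,\Tr)$. Then $\cM$ acts on the left of the Hilbert space $\cK=eL^2$, and $\cQ$ acts on the right. Since $\Tr(e)=1$, we have $e\cQ\subseteq L^1\cap\cK$.

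Fix a closed subspace $\cN$ of $\cK$ that is invariant for $\cA$, and let
\[
\cB=\{b\in\cQ\mid\cN b\subseteq\cN\},\qquad\cE=\cB\cap\cB^*.
\]
Then $\cB$ is a weak-* closed unital algebra, and $\cE$ is a von Neumann algebra. Our goal is to show that $\cB$ inherits a factorization property from $\cA$. Put
\[
\cX=\cN\cap e\cQ,\qquad\cY=(\cK\ominus\cN)\cap e\cQ,\qquad\cJ=\operatorname{span}\{y^*x\mid x\in\cX,\ y\in\cY\}.
\]
Since $\cJ\subseteq L^1\cap\cQ$, we can also define
\[
\widetilde{\cB}=\{f\in L^1+\cQ\mid\Tr(fj)=0\text{ for all }j\in\cJ\}.
\]
Note that $L^2\subseteq L^1+\cQ$. We write $[\cJ]$ for the closure of $\cJ$ in $L^2$.

\begin{lem}\label{lem:ideal}
The spaces $\cX$ and $\cY$ are dense in $\cN$ and $\cK\ominus\cN$ respectively, and $\cJ$ is a two-sided ideal of $\cB$. The space $\widetilde{\cB}$ is a $\cB$-bimodule that contains $[\cJ]$, and $\widetilde{\cB}\cap\cQ=\cB$.
\end{lem}

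\begin{proof}
For $x$ in $\cN$, apply Lemma \ref{lem:truncate} to $h=xx^*$. The vectors $a_jx$ belong to $\cX$ and converge to $x$. The same argument, applied to the subdiagonal algebra $\cA^*$, gives the density of $\cY$. Since $\langle xb,y\rangle=\Tr(by^*x)$, it follows that $\widetilde{\cB}\cap\cQ=\cB$.

Let $x,z\in\cX$ and $y\in\cY$. Then $zy^*\in\cM$, and $\tau(azy^*)=\langle az,y\rangle=0$ for every $a$ in $\cA$. By Theorem \ref{thm:classical}, $zy^*\in\cA$. Therefore
\[
z(y^*x)=(zy^*)x\in\cN,
\]
which shows that $\cJ\subseteq\cB$. For $b$ in $\cB$ we have $\cX b\subseteq\cX$ and $\cY b^*\subseteq\cY$, so $\cJ$ is an ideal of $\cB$. This implies that $\widetilde{\cB}$ is a $\cB$-bimodule. Finally, $\cJ\subseteq\cB$ gives $\Tr(j'j)=0$ for $j,j'\in\cJ$, and this extends by continuity to $j'\in[\cJ]$.
\end{proof}

\begin{lem}\label{lem:selfadjoint}
Every self-adjoint element $f$ of $\widetilde{\cB}$ is affiliated with $\cE$.
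\end{lem}

\begin{proof}
We will show that $\cN$ contains a dense set of analytic vectors for right multiplication by $f$. Since $f\in L^1+\cQ$, there is $r>0$ such that the projection $q=1_{(r,\infty)}(|f|)$ satisfies $\Tr(q|f|)<\infty$. Let $x\in\cX$, and put $z=xq\exp|f|$. Then $z^*z\leq\|x\|^2q\exp(2|f|)$, so
\begin{align*}
\tau(\log(1+zz^*))&=\Tr(\log(1+z^*z))\\
&\leq\Tr(q)\log(1+\|x\|^2)+2\Tr(q|f|)<\infty.
\end{align*}
Apply Lemma \ref{lem:truncate} to $h=zz^*$, fix $j$, and put $u=a_jx\in\cX$. The operator $u\exp|f|=a_jz+u(1-q)\exp|f|$ is bounded, say by $C$. Since $s^m\exp(-s)\leq m!$ for $s\geq0$, each $uf^m$ is bounded, and $\|uf^m\|\leq C\,m!$.

If $uf^m\in\cX$, then for every $y$ in $\cY$,
\[
\langle uf^{m+1},y\rangle=\Tr\bigl(f\,y^*(uf^m)\bigr)=0.
\]
By induction, $uf^m\in\cX$ for all $m$. Summing the exponential series gives $u\exp(itf)\in\cN$ for $-1<t<1$, and letting $j\to\infty$ gives $x\exp(itf)\in\cN$. Hence the unitaries $\exp(itf)$ belong to $\cE$ for $-1<t<1$, and therefore for all real $t$.
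\end{proof}

The next result is an analogue of the Gohberg--Krein factorization along a nest \cite{GK70}. Given Lemma \ref{lem:selfadjoint}, it can be proved by the projection method of Helson and Lowdenslager \cite{HL58} and Arveson \cite{Arv67}.

\begin{prop}\label{prop:factor}
Let $w$ be a positive invertible element of $\cQ$ with $w-1\in L^2$. Then $w=bb^*$ for some $b$ with $b,b^{-1}\in\cB$.
\end{prop}

\begin{proof}
Let $v=w^{-1}$, so that $v-1\in L^2$. The form $(j,j')\mapsto\Tr(j'^*vj)$ is an equivalent inner product on $[\cJ]$. Hence there is $g_0$ in $[\cJ]$ such that $\Tr(g_0^*vj)=-\Tr((v-1)j)$ for all $j$ in $[\cJ]$. Put
\[
g=1+g_0,\qquad k=g^*v,\qquad f=g^*vg.
\]
By the choice of $g_0$, the element $k-1$ of $L^2$ satisfies $\Tr((k-1)j)=0$ for all $j$ in $[\cJ]$. Thus $g$ and $k$ belong to $\widetilde{\cB}$. So does the element $(k-1)g_0$ of $L^1$, because $g_0\cJ\subseteq[\cJ]$. Therefore
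\[
f=k+g_0+(k-1)g_0\in\widetilde{\cB},
\]
and by Lemma \ref{lem:selfadjoint}, $f$ is affiliated with $\cE$.

Let $p\in\cE$ be the projection onto the kernel of $f$, which is also the kernel of $g$. Then $p=-g_0p\in[\cJ]$. On the other hand, since $p\in\cB\cap L^2$, we have $\Tr(pj)=0$ for all $j$ in $[\cJ]$. Taking $j=p$ shows that $p=0$, so $g$ is injective.

To see that $g$ has dense range, let $s=1_{[0,1/2]}(|g_0|)$, and write
\[
g=(1+g_0s)(1+g_1),\qquad g_1=(1+g_0s)^{-1}g_0(1-s).
\]
Since $\Tr(1-s)<\infty$, the left and right supports of $g_1$ are dominated by a single finite projection. An injective operator affiliated with a finite von Neumann algebra has dense range. Hence $1+g_1$ has dense range, and so does $g$.

It follows that the partial isometry in the polar decomposition $v^{1/2}g=Uf^{1/2}$ is unitary. Let $b=v^{-1/2}U$, so that $bb^*=w$. For $q_m=1_{[1/m,m]}(f)$, we have $f^{-1/2}q_m\in\cE$, and
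\[
bq_m=g\,(f^{-1/2}q_m),\qquad q_mb^{-1}=(f^{-1/2}q_m)\,k.
\]
By Lemma \ref{lem:ideal}, both of these operators belong to $\widetilde{\cB}\cap\cQ=\cB$. Since $q_m$ increases to $1$, we conclude that $b,b^{-1}\in\cB$.
\end{proof}

We can now prove the estimate for which this section was written. For the invariant subspace $H^2$ of $L^2(\cM)$, it is the noncommutative Nehari theorem, a consequence of the Riesz factorization in \cite{MW98}. The point is that it holds for every invariant subspace.

\begin{prop}\label{prop:nehari}
Let $\cA$ be a finite subdiagonal algebra of $\cM\subseteq\B(\cH)$, and let $P\in\Lat\cA$. If $x\in P\cH$ and $y\in P^\perp\cH$, then
\[
|\langle Tx,y\rangle|\leq\|P^\perp TP\|\,\|\omega_{x,y}\|,\quad T\in\cM,
\]
where the norm of $\omega_{x,y}$ is computed in $\cM_*$.
\end{prop}

\begin{proof}
The $\cM$-module $\cH$ can be identified with a direct summand of $\cK=eL^2$, and replacing $\cH$ by $\cK$ changes neither side of the inequality. Let $\cN$ be the range of $P$. By Lemma \ref{lem:ideal}, we can suppose that $x\in\cX$ and $y\in\cY$. The polar decompositions of $x$ and $y$ give
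\[
\|\omega_{x,y}\|=\|xy^*\|_1=\bigl\||y|\,|x|\bigr\|_1.
\]

The support $q$ of $x^*x+y^*y$ has trace at most $2$. For $\delta>0$, define positive invertible elements of $q\cQ q$ by
\[
\rho=x^*x+\delta q,\qquad\sigma=y^*y+\delta q,\qquad m=(\rho^{1/2}\sigma\rho^{1/2})^{1/2},
\]
and let $w=\rho^{-1/2}m\rho^{-1/2}+(1-q)$. Write $w=bb^*$ as in Proposition \ref{prop:factor}, and put $x'=xb$ and $y'=y(b^{-1})^*$. Then $x'\in\cN$ and $y'\in\cK\ominus\cN$, and
\[
\|x'\|_2^2\leq\Tr(\rho w)=\Tr(m),\qquad\|y'\|_2^2\leq\Tr(\sigma w^{-1})=\Tr(m).
\]
Therefore,
\[
|\langle Tx,y\rangle|=|\langle Tx',y'\rangle|\leq\|P^\perp TP\|\Tr(m).
\]
As $\delta\to0$, the number $\Tr(m)=\|\sigma^{1/2}\rho^{1/2}\|_1$ tends to $\|\omega_{x,y}\|$.
\end{proof}

\section{\label{sec:general}The hyperreflexivity of subdiagonal algebras}

Now let $\cA$ be an arbitrary subdiagonal algebra. Fix a faithful normal state $\varphi$ on $\cM$ with $\varphi\circ\Phi=\varphi$, and let $(\sigma_t)$ denote its modular group. The proof of Lemma \ref{lem:ideal} used the trace in an essential way, so we will instead approximate $\cA$ by finite subdiagonal algebras. This requires two results from the literature. The first combines \cite{JOS98} and \cite{Xu05}.

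\begin{thm}[Ji--Ohwada--Saito, Xu]\label{thm:modular}
Let $\cA$ be a weak-* closed algebra with $\cD\subseteq\cA\subseteq\cM$, such that $\Phi$ is multiplicative on $\cA$ and $\cA+\cA^*$ is weak-* dense in $\cM$. Then $\cA$ is maximal with these properties if and only if $\sigma_t(\cA)=\cA$ for all real $t$.
\end{thm}

The second is Haagerup's reduction \cite[Section 2]{HJX10}, as adapted to subdiagonal algebras by Xu \cite{Xu05}. Suppose that $\cM$ acts on $\cK$, and let $G$ be the discrete group of dyadic rationals. The crossed product $\cR=\cM\rtimes_\sigma G$ is generated by the operators on $\ell^2(G,\cK)$ defined by
\[
(\pi(T)\xi)(s)=\sigma_{-s}(T)\xi(s),\qquad(\lambda(t)\xi)(s)=\xi(s-t),\qquad T\in\cM,\ t\in G.
\]

\begin{thm}[Haagerup, Xu]\label{thm:reduction}
For $m\geq1$, there are unital von Neumann subalgebras $\cR_m$ of $\cR$, finite subdiagonal algebras $\cA_m$ of $\cR_m$, and self-adjoint elements $c_m$ of $\lambda(G)''$ with the following properties.
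\begin{enumerate}
\item Each $\cA_m$ is contained in the weak-* closed algebra generated by $\pi(\cA)$ and $\lambda(G)$.
\item For $T$ in $\cM$, the operators
\[
T_m=2^m\int_0^{2^{-m}}\exp(-itc_m)\,\pi(\sigma_t(T))\,\exp(itc_m)\,dt
\]
belong to $\cR_m$ and converge weak-* to $\pi(T)$.
\end{enumerate}
\end{thm}

The algebras $\cA_m$ may have many invariant subspaces that are unrelated to those of $\cA$. This is why we needed Proposition \ref{prop:nehari} for one prescribed subspace.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite{Con80}, the modular group is implemented by a unitary group on $\cH$, namely the imaginary powers of the spatial derivative of $\varphi$ with respect to a faithful normal state on $\cM'$. By Theorem \ref{thm:modular}, these unitaries permute the invariant subspaces of $\cA$. Hence
\begin{equation}\label{eq:invariance}
\beta(\sigma_t(T),\cA)=\beta(T,\cA),\quad T\in\cM,\ t\in\mathbb{R}.
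\end{equation}

The algebra $\Alg\Lat\cA$ is the annihilator in $\cM$ of the space of functionals
\[
\omega=\sum_{i=1}^n\omega_{x_i,y_i},\qquad y_i\perp\cA x_i.
\]
Fix such a functional, and fix $T$ in $\cM$. By (\ref{eq:easy}) and the Hahn--Banach theorem, the distance formula will follow once we show that
\begin{equation}\label{eq:goal}
|\omega(T)|\leq\beta(T,\cA)\|\omega\|.
\end{equation}

Let $\cM$ act diagonally on $\cK=\cH^n$, and let $\cN=[\cA x_1]\oplus\dots\oplus[\cA x_n]$. Form the crossed product on $\ell^2(G,\cK)$, and let $P$ be the projection onto $\ell^2(G,\cN)$. Then $P$ commutes with $\lambda(G)$, and its range is invariant for $\pi(\cA)$. Hence $P\in\Lat\cA_m$ for every $m$. By (\ref{eq:invariance}),
\[
\|P^\perp\pi(\sigma_t(T))P\|\leq\sup_{s\in G}\beta(\sigma_{t-s}(T),\cA)=\beta(T,\cA).
\]
Since $P$ commutes with $c_m$, it follows that $\|P^\perp T_mP\|\leq\beta(T,\cA)$.

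Let $\xi$ and $\eta$ be the vectors in $\ell^2(G,\cK)$ that are supported at $0$, with values $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ respectively. Then $P\xi=\xi$ and $P\eta=0$. Compression to the coordinate $0$ maps $\cR$ contractively onto $\cM$, so the functional $S\mapsto\langle S\xi,\eta\rangle$ has norm at most $\|\omega\|$ on $\cR$, and hence on $\cR_m$. Proposition \ref{prop:nehari}, applied to $\cA_m$, now gives
\[
|\langle T_m\xi,\eta\rangle|\leq\beta(T,\cA)\|\omega\|.
\]
Letting $m\to\infty$ proves (\ref{eq:goal}).

Finally, let $T\in\B(\cH)$. For every $S$ in $\cM$,
\[
\dist(T,\Alg\Lat\cA)\leq\|T-S\|+\beta(S,\cA)\leq2\|T-S\|+\beta(T,\cA).
\]
Since $\Lat\cM\subseteq\Lat\cA$, we have $\beta(T,\cM)\leq\beta(T,\cA)$. Thus if $\cM$ has distance constant at most $C$, then $\Alg\Lat\cA$ has distance constant at most $2C+1$. We can take $C=\kappa$ by \cite{OAI26}, and $C=4$ for injective $\cM$ by \cite{Chr77}.
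\end{proof}

\section{\label{sec:factors}The reflexivity of subdiagonal algebras}

Let $\cM\subseteq\B(\cH)$ be a factor of type II, with a faithful normal semifinite trace $\Tr$. As an $\cM$-module, $\cH$ is isomorphic to $\bigoplus_iL^2(\cM)p_i$ for some projections $p_i$ in $\cM$, and its Murray--von Neumann dimension is
\[
d=\sum_i\Tr(p_i)\in(0,\infty].
\]
The module $L^2(\cM)p$ embeds in $\cH$ if and only if $\Tr(p)\leq d$. In particular, the support of a positive vector functional has trace at most $d$, and $\cM$ has a separating vector if and only if $d\geq\Tr(1)$. The commutant is finite if and only if $d<\infty$.

We begin with a criterion for two algebras to have the same invariant subspaces. Its proof uses wandering subspaces, as in the noncommutative Beurling theorem \cite{BL08}.

\begin{prop}\label{prop:wandering}
Let $\cB$ be a subdiagonal algebra of $\cM$ with diagonal $\cC$, and let $\cA$ be a unital algebra with $\cB_0\subseteq\cA\subseteq\cB$. Suppose that for every projection $p$ in $\cC$ with $\Tr(p)\leq d$, the only normal functional $\omega$ on $\cC$ that annihilates $\cA\cap\cC$ and satisfies $\omega=\omega(\,\cdot\,p)$ is zero. Then $\Lat\cA=\Lat\cB$.
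\end{prop}

\begin{proof}
Let $\Psi$ denote the expectation onto $\cC$, and let $\cN$ be an invariant subspace for $\cA$. The subspaces $\cN_-=[\cB_0\cN]$ and $\cN_+=[\cB\cN]$ are invariant for $\cB$, and $\cN_-\subseteq\cN\subseteq\cN_+$. Hence $\cW=\cN_+\ominus\cN_-$ reduces $\cC$, and $\cB_0\cW\perp\cW$.

Let $x\in\cN\ominus\cN_-$. The functionals $\omega_{x,x}$ and $\omega_{x,x}\circ\Psi$ agree on $\cB_0+\cC+\cB_0^*$, and hence on $\cM$. Since $\Psi$ is faithful, the support $p$ of the restriction of $\omega_{x,x}$ to $\cC$ is also the support of $\omega_{x,x}$ in $\cM$. Thus $p\in\cC$, $px=x$ and $\Tr(p)\leq d$.

For $y$ in $\cN_+\ominus\cN$, the restriction of $\omega_{x,y}$ to $\cC$ annihilates $\cA\cap\cC$, so it is zero by hypothesis. Since $\cC x\subseteq\cW$, this means that $\cC x\subseteq\cN$. Therefore $\cN$ is invariant for $\cC$, and hence for $\cB=\cC+\cB_0$.
\end{proof}

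Next we construct algebras to which the criterion applies. Choose a maximal abelian subalgebra $\cC$ of $\cM$ on which the trace is semifinite, and let $\Psi$ be the trace-preserving expectation onto $\cC$. Let $\mu$ be any faithful normal state on $\cC$. Since $\cC$ is diffuse, we can identify $(\cC,\mu)$ with $L^\infty(\mathbb{T})$, equipped with Lebesgue measure. For $0\leq t\leq1$, let $e_t\in\cC$ be the indicator function of the arc $\{\exp(2\pi is)\mid0\leq s\leq t\}$, and put
\begin{equation}\label{eq:construction}
\begin{aligned}
\cB&=\{T\in\cM\mid e_t^\perp Te_t=0\text{ for all }t\},\\
\cA&=\{T\in\cB\mid\Psi(T)\in H^\infty\}.
\end{aligned}
\end{equation}
Nest subalgebras such as $\cB$ are among Arveson's original examples \cite{Arv67}. Subdiagonal algebras with scalar diagonal and a non-tracial expectation were recently found in a $\mathrm{II}_1$ factor by Ji \cite{Ji26a}.

\begin{lem}\label{lem:construction}
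The algebra $\cB$ in (\ref{eq:construction}) is subdiagonal with respect to $\Psi$. The algebra $\cA=H^\infty+\cB_0$ is subdiagonal with respect to the state $\varphi=\mu\circ\Psi$, and has scalar diagonal.
\end{lem}

\begin{proof}
Let $\Psi_m(T)=\sum_ip_iTp_i$, where $p_1,\dots,p_{2^m}$ are the indicator functions of the dyadic arcs of generation $m$. Any weak-* cluster point of $(\Psi_m(T))$ commutes with $\cC$, and so belongs to $\cC$. Since $\Psi\circ\Psi_m=\Psi$, it follows that $\Psi_m(T)\to\Psi(T)$ weak-*. As $T-\Psi_m(T)\in\cB+\cB^*$ and $\cC\subseteq\cB$, the space $\cB+\cB^*$ is weak-* dense.

Each $\Psi_m$ is multiplicative on $\cB$. Hence for $a,b\in\cB$, the element $(a-\Psi_m(a))b$ is in the kernel of $\Psi_m$, and so in the kernel of $\Psi$. Letting $m\to\infty$ gives $\Psi(ab)=\Psi(a)\Psi(b)$.

It follows that $\cA$ is a weak-* closed algebra on which $\varphi$ is multiplicative. Since $H^\infty+(H^\infty)^*$ is weak-* dense in $\cC$, the space $\cA+\cA^*$ is weak-* dense in $\cM$. Finally, the modular group of $\varphi$ is implemented by unitaries in $\cC$, so it preserves both $\cB$ and $\cA$. Maximality now follows from Theorem \ref{thm:modular}.
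\end{proof}

The next two results together make up Theorem \ref{thm:B}.

\begin{thm}\label{thm:factors}
The subdiagonal algebras of a factor $\cM\subseteq\B(\cH)$ are all reflexive if and only if $\cM$ is of type $\mathrm{I}$ or has a separating vector.
\end{thm}

\begin{proof}
If $\cM$ is of type I, then by \cite{JOS98}, every subdiagonal algebra of $\cM$ is an ampliation of a nest algebra, and hence is reflexive. If $\cM$ has a separating vector, then every normal functional on $\cM$ has the form $\omega_{x,y}$. In this case, the Hahn--Banach theorem shows that every weak-* closed unital subalgebra of $\cM$ is reflexive.

A factor of type III on a separable Hilbert space has a separating vector. So in the remaining case, $\cM$ is of type II and $d<\Tr(1)$. Let $\cA$ and $\cB$ be as in (\ref{eq:construction}), and let $p$ and $\omega$ be as in Proposition \ref{prop:wandering}. The density of $\omega$ with respect to Lebesgue measure belongs to $H^1$. It vanishes on a set of positive measure, because $p\neq1$. By the uniqueness theorem of F. and M. Riesz, $\omega=0$. Hence $\Lat\cA=\Lat\cB$, and $\Alg\Lat\cA$ contains $\cC$. Since $\cA$ has scalar diagonal, it is not reflexive.
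\end{proof}

\begin{rem*}
Suppose that $\cM$ is of type $\mathrm{II}_1$, and take $\mu$ to be the normalized trace. Then $\cA$ is finite, so it has the factorization property in Theorem \ref{thm:classical}. It is also weakly closed, since some finite ampliation of $\cM$ has a separating vector. Thus the theorem of Jia and Ji \cite{JJ26} fails if $\B(\cH)$ is replaced by any $\mathrm{II}_1$ factor without a separating vector.
\end{rem*}

To remove all of the non-reducing invariant subspaces, we take an infinite lexicographic product of the algebras just constructed.

\begin{thm}\label{thm:reductive}
The hyperfinite $\mathrm{II}_\infty$ factor $\cM$ has a subdiagonal algebra $\cA$ with scalar diagonal such that $\Lat\cA=\Lat\cM$ in every normal representation of $\cM$ with finite commutant.
\end{thm}

\begin{proof}
Let $R$ be the hyperfinite $\mathrm{II}_1$ factor, with trace $\tau$. For $k\geq1$, choose a faithful normal state $\psi_k$ on $\B(\ell^2)$ with diagonal density, such that $\psi_k(e_{11})\geq1-2^{-k}$. Let $\cM_k=R\mathbin{\bar\otimes}\B(\ell^2)$ and $\varphi_k=\tau\otimes\psi_k$. Apply Lemma \ref{lem:construction} to the tensor product of $\ell^\infty$ with a maximal abelian subalgebra of $R$. This gives a subdiagonal algebra $\cA^{(k)}$ of $\cM_k$ with respect to the state $\varphi_k$. Put
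\[
(\cM,\varphi)=\overline{\bigotimes_{k\geq1}}\,(\cM_k,\varphi_k).
\]
Since $\prod_k\psi_k(e_{11})>0$, the projection $\bigotimes_ke_{11}$ is a nonzero minimal projection in the factor $\overline{\bigotimes}_k(\B(\ell^2),\psi_k)$. That factor is therefore of type $\mathrm{I}_\infty$, and so $\cM\cong R\mathbin{\bar\otimes}\B(\ell^2)$.

Regard each $\cM_k$ as a subalgebra of $\cM$. For $j\geq0$, let $\cC_j$ be the von Neumann algebra generated by $\cM_1,\dots,\cM_j$, where $\cC_0=\mathbb{C}1$. Let $\Psi_j$ be the $\varphi$-preserving expectation onto $\cC_j$, and put
\[
\cI_k=\operatorname{span}\bigl(\cC_{k-1}\cA^{(k)}_0\bigr),\qquad\cB^{(j)}=\overline{\cC_j+\textstyle\sum_{k>j}\cI_k}^{\,w^*}.
\]
Each $\cI_k$ is both a subalgebra of $\cC_k$ and a $\cC_{k-1}$-bimodule. Hence $\cB^{(j)}$ is an algebra, in which the weak-* closure of $\sum_{k>j}\cI_k$ is an ideal. This ideal is $\cB^{(j)}\cap\ker\Psi_j$, so $\Psi_j$ is multiplicative on $\cB^{(j)}$.

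Since $\cC_{k-1}+\cI_k+\cI_k^*$ is weak-* dense in $\cC_k$, the space $\cB^{(j)}+(\cB^{(j)})^*$ is weak-* dense in $\cM$. The modular group of $\varphi$ is the product of the modular groups of the states $\varphi_k$, and so it preserves each $\cC_j$ and each $\cI_k$. By Theorem \ref{thm:modular}, $\cB^{(j)}$ is subdiagonal with diagonal $\cC_j$.

Let $\cA=\cB^{(0)}$, and note that $\cB^{(j)}_0\subseteq\cA\subseteq\cB^{(j)}$ for every $j$. Every nonzero projection in $\cC_j$ commutes with the properly infinite algebra $\cM_{j+1}$, and therefore has infinite trace in $\cM$. Consequently, the hypothesis of Proposition \ref{prop:wandering} holds whenever $d<\infty$. In that case, every invariant subspace for $\cA$ reduces every $\cC_j$, and hence reduces $\cM$.
\end{proof}

\section{\label{sec:groups}The subdiagonal algebras of ordered groups}

Let $G$ be a nontrivial countable group with a left-invariant total order, and let $G_+=\{g\in G\mid g\geq1\}$. We denote the left regular representation by $\lambda$, the group von Neumann algebra by $L(G)$, and its canonical trace by $\tau$.

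A subgroup $C$ is \emph{convex} if it contains every element of $G$ that lies between two of its elements. In that case $G/C$ inherits a $G$-invariant order, and $G_+\cup C=\{g\mid gC\geq C\}$. This set is a semigroup, in which $G_+\setminus C$ is an ideal. Therefore, the weak-* closed span $\cA_C$ of $\lambda(G_+\cup C)$ is a finite subdiagonal algebra of $L(G)$ with diagonal $L(C)$. By Theorem \ref{thm:classical},
\begin{equation}\label{eq:support}
\cA_C=\{T\in L(G)\mid\tau(T\lambda(g))=0\text{ for all }g\in G_+\setminus C\}.
\end{equation}
We write $\cA$ for the algebra corresponding to $C=\{1\}$.

An ordered group is \emph{archimedean} if none of its nontrivial cyclic subgroups is bounded above. By the theorem of H\"older and Conrad \cite{Con59}, such a group is order isomorphic to a subgroup of $\mathbb{R}$. The convex subgroups of $G$ form a chain, and a proper convex subgroup is bounded above. Hence $G$ has at most one nontrivial archimedean convex subgroup. From now on, $C$ denotes this subgroup if it exists, and the trivial subgroup otherwise.

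We will need the following uniqueness theorem from \cite{HL61}, whose short proof we recall.

\begin{lem}[Helson--Lowdenslager]\label{lem:HL}
Let $\Gamma$ be a countable subgroup of $\mathbb{R}$, and let $f\in L^1(\widehat\Gamma)$ have Fourier transform supported in $[0,\infty)$. If $f$ vanishes on a set of positive measure, then $f=0$.
\end{lem}

\begin{proof}
Choose trigonometric polynomials $f_n$ with spectrum in $[0,\infty)$ such that $\sum_n\|f-f_n\|_1<\infty$. For real $t$, let $\chi_t$ be the character $\gamma\mapsto\exp(it\gamma)$. By Fubini's theorem, for almost every $\chi$ in $\widehat\Gamma$, the functions $t\mapsto f_n(\chi\chi_t)$ converge to $t\mapsto f(\chi\chi_t)$ in $L^1(dt/(1+t^2))$. Under the Cayley transform, the limit corresponds to a function in $H^1$, so its zero set is either null or conull.

Thus the indicator function $z$ of the zero set of $f$ satisfies $z(\chi\chi_s)=z(\chi\chi_t)$ for almost all $(\chi,s,t)$. Comparing Fourier coefficients shows that $z$ is constant.
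\end{proof}

\begin{lem}\label{lem:order}
For every $g$ in $G_+\setminus C$, there is $h\neq1$ in $G$ such that $gh^n>1$ for all $n\in\mathbb{Z}$.
\end{lem}

\begin{proof}
Let $K$ be the smallest convex subgroup containing $g$. Since $g\notin C$, the group $K$ is not archimedean. Choose $k\neq1$ in $K$ whose powers are bounded above in $K$, and let
\[
S=\{s\in K\mid s\leq k^n\text{ for some }n\in\mathbb{Z}\}.
\]
Then $S$ is a nonempty proper initial segment of $K$, and $kS=S$.

The set $K'=\{u\in K\mid Su=S\}$ is a proper subgroup of $K$. It is convex: if $u_1\leq u\leq u_2$ with $u_1,u_2\in K'$, then $su_1\leq su\leq su_2$ for every $s$ in $K$, so that $su\in S$ if and only if $s\in S$. By the minimality of $K$, we have $g^{-1}\notin K'$.

Since $sg^{-1}<s$ for all $s$, we know that $Sg^{-1}\subseteq S$. Hence there is $b$ in $K\setminus S$ with $bg^{-1}\in S$. For every $n$, the element $k^nb$ lies outside $S$, and so $k^nb>bg^{-1}$. Multiplying on the left by $gb^{-1}$ shows that $h=b^{-1}kb$ has the required property.
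\end{proof}

\begin{thm}\label{thm:groups}
Suppose that $L(G)$ is a factor, acting normally on a Hilbert space of Murray--von Neumann dimension $d<1$. Then $\Alg\Lat\cA=\cA_C$. In particular, $\cA$ is reflexive if and only if $G$ has no nontrivial archimedean convex subgroup.
\end{thm}

\begin{proof}
Identify $L(C)$ with $L^\infty(\widehat C)$. A normal functional on $L(C)$ that annihilates $\cA\cap L(C)$ has a density whose Fourier transform is supported in $(0,\infty)$. If this density is carried by a set of measure at most $d$, then it is zero by Lemma \ref{lem:HL}. Proposition \ref{prop:wandering}, with $\cB=\cA_C$, now shows that $\cA_C\subseteq\Alg\Lat\cA$.

Conversely, let $T\in\Alg\Lat\cA$, let $g\in G_+\setminus C$, and choose $h$ as in Lemma \ref{lem:order}. Since $h$ has infinite order, $\{\lambda(h)\}''$ is diffuse. Hence it contains projections $q_1,\dots,q_r$ of trace at most $d$ whose sum is $1$. By the choice of $h$, each $\lambda(g)q_i$ belongs to $\cA_0$. Therefore the functional
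\[
S\mapsto\tau(S\lambda(g)q_i)=\langle S\lambda(g)q_i,q_i\rangle,\quad S\in L(G),
\]
annihilates $\cA$. It is a vector functional in the given representation, because $\ell^2(G)q_i$ embeds in that representation. Hence it annihilates $T$. Summing over $i$ gives $\tau(T\lambda(g))=0$, and it follows from (\ref{eq:support}) that $T\in\cA_C$.
\end{proof}

\begin{rem*}
Both alternatives occur for the group of maps $t\mapsto2^nt+r$, with $n\in\mathbb{Z}$ and $r\in\mathbb{Z}[1/2]$, whose von Neumann algebra is the hyperfinite $\mathrm{II}_1$ factor. For the lexicographic order on $(n,r)$, the translations form an archimedean convex subgroup, so $\cA$ is reflexive only when $d\geq1$. If the maps are instead ordered by their values at $\sqrt2$, then every nontrivial convex subgroup contains both a nontrivial translation and a map of slope $2$, and so is not abelian. In this case, $\cA$ is hyperreflexive in every normal representation, with distance constant at most $9$.
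\end{rem*}

\begin{thebibliography}{HJX10}

\bibitem[Arv67]{Arv67} W. B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem[Arv75]{Arv75} W. B. Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem[BK24]{BK24} B. V. R. Bhat and M. Kumar, \emph{Lattices of logmodular algebras}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024), 507--537.

\bibitem[BL08]{BL08} D. P. Blecher and L. E. Labuschagne, \emph{A Beurling theorem for noncommutative $L^p$}, J. Operator Theory \textbf{59} (2008), 29--51.

\bibitem[Chr77]{Chr77} E. Christensen, \emph{Perturbations of operator algebras II}, Indiana Univ. Math. J. \textbf{26} (1977), 891--904.

\bibitem[Con80]{Con80} A. Connes, \emph{On the spatial theory of von Neumann algebras}, J. Funct. Anal. \textbf{35} (1980), 153--164.

\bibitem[Con59]{Con59} P. Conrad, \emph{Right-ordered groups}, Michigan Math. J. \textbf{6} (1959), 267--275.

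\bibitem[Dav87]{Dav87} K. R. Davidson, \emph{The distance to the analytic Toeplitz operators}, Illinois J. Math. \textbf{31} (1987), 265--273.

\bibitem[Exe88]{Exe88} R. Exel, \emph{Maximal subdiagonal algebras}, Amer. J. Math. \textbf{110} (1988), 775--782.

\bibitem[FK86]{FK86} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem[GL82]{GL82} F. Gilfeather and D. R. Larson, \emph{Nest-subalgebras of von Neumann algebras: commutants modulo compacts and distance estimates}, J. Operator Theory \textbf{7} (1982), 279--302.

\bibitem[GK70]{GK70} I. C. Gohberg and M. G. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Transl. Math. Monogr., vol. 24, Amer. Math. Soc., 1970.

\bibitem[HJX10]{HJX10} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2125--2165.

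\bibitem[HL58]{HL58} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem[HL61]{HL61} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables II}, Acta Math. \textbf{106} (1961), 175--213.

\bibitem[Ji19]{Ji19} G. Ji, \emph{Subdiagonal algebras with the Beurling type invariant subspaces}, arXiv:1904.01746.

\bibitem[Ji26a]{Ji26a} G. Ji, \emph{A counterexample to Arveson's finiteness question for subdiagonal algebras}, arXiv:2611.17636.

\bibitem[Ji26b]{Ji26b} G. Ji, \emph{Automatic maximality of subdiagonal algebras}, arXiv:2612.23100.

\bibitem[JOS98]{JOS98} G. Ji, T. Ohwada and K.-S. Saito, \emph{Certain structure of subdiagonal algebras}, J. Operator Theory \textbf{39} (1998), 309--317.

\bibitem[JJ26]{JJ26} F. Jia and G. Ji, \emph{Partial factorization and reflexivity of operator algebras}, arXiv:2609.27479.

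\bibitem[KL86]{KL86} J. Kraus and D. R. Larson, \emph{Reflexivity and distance formulae}, Proc. London Math. Soc. (3) \textbf{53} (1986), 340--356.

\bibitem[Lab05]{Lab05} L. E. Labuschagne, \emph{A noncommutative Szeg\H{o} theorem for subdiagonal subalgebras of von Neumann algebras}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3643--3646.

\bibitem[LM78]{LM78} R. I. Loebl and P. S. Muhly, \emph{Analyticity and flows in von Neumann algebras}, J. Funct. Anal. \textbf{29} (1978), 214--252.

\bibitem[MW98]{MW98} M. Marsalli and G. West, \emph{Noncommutative $H^p$ spaces}, J. Operator Theory \textbf{40} (1998), 339--355.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Sai79]{Sai79} K.-S. Saito, \emph{A note on invariant subspaces for finite maximal subdiagonal algebras}, Proc. Amer. Math. Soc. \textbf{77} (1979), 348--352.

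\bibitem[Sar66]{Sar66} D. Sarason, \emph{Invariant subspaces and unstarred operator algebras}, Pacific J. Math. \textbf{17} (1966), 511--517.

\bibitem[Xu05]{Xu05} Q. Xu, \emph{On the maximality of subdiagonal algebras}, J. Operator Theory \textbf{54} (2005), 137--146.

\end{thebibliography}

\end{document}
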